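\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Wang--Young Theorem\\[5pt]
on Critical Sets of Strange Attractors}\\[10pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf CONTENTS}
\begin{tabbing}
\hspace{2em}\=\hspace{2em}\=\kill
\>1\> Statement of Results\\
\>2\> Preliminaries\\[3pt]
PART I \ \ Controlling the Critical Orbits\\[3pt]
\>3\> Critical Points\\
\>4\> Recovery after a Return\\
\>5\> The Induction\\
\>6\> Measure of Deleted Parameters\\[3pt]
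PART II \ \ Geometry\\[3pt]
\>7\> The Critical Regions\\[3pt]
APPENDIX \ \ Computational Proofs
\end{tabbing}

The rigorous theory of H\'enon-like attractors begins with a selection of
parameters, and this first step has remained its most laborious one.
Benedicks and Carleson \cite{BC} carried it out for the H\'enon family. Wang
and Young \cite{WY1} did so for perturbations of general Misiurewicz maps,
and obtained in addition a geometric description of the critical set. We
give a short proof of their main result, Theorem 1 of \cite{WY1}, including
its geometric part.

\medskip
\noindent{\large\bf Overview of the proof}

\smallskip
\noindent{\bf Critical points.} The contracted direction exists only where
derivatives grow, and their growth is what one wants to prove. We remove this
circularity by writing the slope of that direction as a series and cutting
off its denominators. The result is a Lipschitz function defined for
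\emph{all} parameters. Critical points and depths of returns are then defined
once and never updated.

\smallskip
\noindent{\bf Distortion.} The norm of any product of derivatives along an
orbit is bounded in terms of the lengths of the iterates of a single vector.
Variation of constants then gives one perturbation lemma, which serves both
for bound periods and for changes of parameter. We need no stable curves,
hyperbolic times, splitting algorithm or nested bound periods.

\smallskip
\noindent{\bf Selection of parameters.} We show that the distance between two
bad parameters with the same itinerary must avoid a large set of scales. This
alone bounds their measure. We do not continue critical points in the
parameter, partition parameter space, or single out essential returns.

\smallskip
\noindent{\bf Critical regions.} These play no part in the selection. They
are constructed afterwards, for one fixed map.

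\medskip
Much is taken from earlier work. Critical points as tangencies, bound
periods, and the use of a short past to control a much longer future are due
to Benedicks and Carleson; see also \cite{MV,LV}. The critical regions and
the use of $\partial R_k$ come from \cite{WY1}, and were extended to higher
dimensions in \cite{WY2}. The closest proof to ours is Takahasi's
\cite{T1,T2,T3}, written for H\'enon-like families near $(2,0)$. From it we
take the definition of critical points by a regular finite past, the two
conditions of Definition \ref{good}, the search for a guide on the image of a
straight segment, and the form of the recovery estimate. Takahasi follows
Tsujii \cite{Ts} in sorting bad parameters by itinerary and measuring them by
a sum of depths, and so do we. The series in Lemma \ref{chi} is that of
\cite{TTY}. Lemmas \ref{angle}, \ref{oned} and \ref{out} are variants of
standard estimates, and we claim no novelty for the area argument in Lemma
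\ref{thin}. Berger \cite{Be} has a different, combinatorial proof near the
Chebyshev map, and an intrinsic notion of critical point is studied in
\cite{CP}. The simplification offered here lies in the four points above.

From dynamics we quote only Ma\~n\'e's theorem and the minimum principle,
both stated in Sect.~\ref{s1d}. No lemma of \cite{WY1} is assumed, and
neither is Jakobson's theorem. The further theorems of \cite{WY1}, on
statistics and coding, are not treated. Computations are collected in the
Appendix. Section \ref{sgeom} can be read without Section \ref{smeas}.

\section{Statement of Results}

\subsection{Setting}

Let $S^1=\mathbb R/\mathbb Z$ and $A=S^1\times[-1,1]$. Consider a $C^3$
family $T_{a,b}:A\to A$, $a\in[a_0,a_1]$, $b\in[0,b_1]$, of the form
\[
T_{a,b}(x,y)=\big(F(x,y,a)+b\,u(x,y,a,b),\ b\,v(x,y,a,b)\big).
\]
Here $u,v$ are $C^2$-bounded in $(x,y,a)$ uniformly in $b$, and $T_{a,b}$ is
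a diffeomorphism onto its image when $b>0$. Put $f_a=F(\cdot,0,a)$ and
$f=f_{a^*}$, and let $C$ be the critical set of $f$. The hypotheses, those of
Steps I--IV in \cite{WY1}, are as follows.

\begin{itemize}
\item[(H1)] $f''\ne0$ on $C$; the Schwarzian derivative of $f$ is negative
off $C$; all periodic points are hyperbolic repelling; and
$4\delta_1:=\inf_{n\ge1}d(f^nC,C)>0$.
\item[(H2)] For $\hat x\in C$, let $\hat x(a)$ be the nearby critical point
of $f_a$, and $p(a)$ the hyperbolic continuation of $p=f(\hat x)$. Then
$\frac d{da}f_a(\hat x(a))\ne\frac d{da}p(a)$ at $a^*$.
\item[(H3)] $F_y(\hat x,0,a^*)\ne0$ for $\hat x\in C$.
\end{itemize}

A {\bf system constant} is one that depends only on the family. Fix a system
constant $K_0$ with $T_{a,b}(A)\subset R_0:=S^1\times[-K_0b,K_0b]$. Write
$T=T_{a,b}$, $R_k=T^kR_0$, $\Omega=\bigcap R_k$ and $z_j=T^jz_0$. The letter
$K$ denotes system constants that may change from line to line. A
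{\bf $C^2(b)$-curve} is the graph of a function $g$ with $|g'|,|g''|\le Kb$.
Midpoints refer to the $x$-coordinate, and $e_1,e_2$ is the standard basis.

\subsection{The critical set}

\begin{theorem}\label{main}
There are system constants $\alpha,\delta,c>0$ and $0<\rho<1$ with the
following property. Let $\eps_0>0$ be small and
$J=[a_0,a_1]\cap[a^*-\eps_0,a^*+\eps_0]$. There is a measurable set
$\Delta\subset J\times(0,\eps_0]$ whose slices $\Delta_b$ satisfy
$|\Delta_b|/|J|\to1$ as $\eps_0\to0$, uniformly in $0<b\le\eps_0$, such that
(1) and (2) hold for all $(a,b)\in\Delta$.

\smallskip\noindent
{\rm(1)} {\bf Critical regions.} There is a nonempty, compact, totally
disconnected set $\CC\subset\Omega$, which is the intersection of
neighborhoods $\CC^{(0)}\supset\CC^{(1)}\supset\cdots$ as follows.
\begin{itemize}
\item[\rm(i)] $\CC^{(0)}=\{(x,y)\in R_0:d(x,C)\le\delta\}$.
\item[\rm(ii)] $\CC^{(k)}$ has finitely many components. Each component
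$Q^{(k)}$ is the region between two $C^2(b)$-curves in $\partial R_k$, over
an interval of length $2\delta$ if $k=0$ and $\rho^k<2\delta$ if $k\ge1$.
Its height is at most $Kb^{k/2}$.
\item[\rm(iii)] $Q^{(k-1)}\cap R_k$ has finitely many components. Each is
bounded by two $C^2(b)$-curves in $\partial R_k$ that cross all of
$Q^{(k-1)}$, and contains exactly one $Q^{(k)}$.
\item[\rm(iv)] Each horizontal boundary of $Q^{(k)}$ has exactly one point
whose unit tangent $\tau$ satisfies $|DT^n\tau|\le1$ for all $n\ge0$. This
point is within $Kb^{k/4}$ of the midpoint, and $|DT^n\tau|\le(Kb)^n$ for all
$n\ge1$.
\end{itemize}

\noindent
{\rm(2)} {\bf Critical orbits.} Put $d_\CC=\delta$ outside $\CC^{(0)}$ and
$d_\CC=0$ on $\CC$. For $z\in Q^{(k)}\setminus\CC^{(k+1)}$, let $d_\CC(z)$
be the horizontal distance from $z$ to the midpoint of $Q^{(k)}$. Then for
all $z_0\in\CC$ and $j>0$,
\[
d_\CC(z_j)\ge\min(\delta,e^{-\alpha j})\qquad\text{and}\qquad
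|DT^j(z_0)e_2|\ge K^{-1}e^{cj}.
\]
\end{theorem}

\noindent{\bf Remarks on the wording.} We take $\CC^{(0)}$ closed for
convenience. The minimum with $\delta$ in (2) is necessary because
$d_\CC\le\delta$; it appears in hypothesis (IA2) of \cite{WY1}. Uniqueness in
(iv) has to be quantitative, since a tangent vector that reaches a critical
point later is also eventually contracted.

The set $\CC$ is called a Cantor set in \cite{WY1}. Absence of isolated
points is not proved there and is not claimed here, and it can fail. Take
$g(x)=x+\frac t{2\pi}\sin2\pi x$, with $t>2$ such that both critical values
lie in $(0,1)$ and are mapped to $\frac12$. For large $m$, $f=g^m$ has a
critical point in a neighborhood of $0$ that is covered just once, by an
expanding branch. Over that neighborhood every $R_k$ is a single strip, so
this critical point contributes a single point to $\CC$.

\section{Preliminaries}

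Throughout, $a\in J$, $0<b\le\eps_0$, $\eta=1/50$, and $B\ge2$ is a bound for
$\|DT\|$. Differences of points are taken in the universal cover. System
constants $c,\kappa,\delta_0,L$ will be fixed shortly. Six more numbers are
then chosen in the order
\[
\beta\le c\eta/20,\quad \theta,\quad M,\quad \delta,\quad N_0,\quad \eps_0 .
\]
The integers $M,N_0$ are large and the other numbers are small, each in terms
of its predecessors. {\bf The generic constant $K$ depends on none of these
six.} A hypothesis ``$X\le K^{-1}$'' means that $X$ is below a suitable
constant of this kind, and $o(1)$ refers to $\eps_0\to0$. The lemmas of this
section are proved in the Appendix.

\subsection{Linear algebra and distortion}

A {\bf tangent orbit} is a sequence $(z_j,w_j)$ with $z_0\in A$, $w_0\ne0$
and $w_j=DT^j(z_0)w_0$. It is a {\bf boundary orbit} if
$z_0\in\partial R_0$ and $w_0$ is horizontal. It is the {\bf vertical orbit}
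of $z_0$ if $w_0=e_2$. We put
\[
W_j=|w_j|,\qquad m_j=\max_{i\le j}W_i,\qquad
\mu_j=\frac1{W_j}\Big(\frac{m_j}{W_j}\Big)^{\eta},\qquad
D_n=\sum_{j=0}^n\mu_jm_j^2 .
\]
Note that $D_n\ge m_n$.

\begin{lemma}\label{lin}
For $i\le j$ we have
$\|DT^{j-i}(z_i)\|\le KW_j\sum_{k=i}^j2^{i-k}\mu_k$.
\end{lemma}

Let $T'$ be another map of the family, possibly with $b'=0$, and let
$(z'_j,w'_j)$ be an orbit of $T'$ with $w_0'=w_0$. The linear approximation
of $z_j'-z_j$ is
\[
\xi_0=z_0'-z_0,\qquad \xi_{j+1}=DT(z_j)\xi_j+(T'-T)(z_j).
\]

\begin{lemma}[Perturbation]\label{pert}
Suppose $\|T'-T\|_{C^1}+|\xi_j|\le\sigma_j$ for $j\le n$, with $\sigma_j$
nondecreasing. Put $X=\sum_{j\le n}\mu_j\sigma_j^2$. If $XD_n\le K^{-1}$,
then for $j\le n$,
\[
|z_j'-z_j-\xi_j|\le KXW_j,\qquad |w_j'-w_j|\le K\sqrt{XD_n}\;W_j .
\]
\end{lemma}

\subsection{Angles and curvature}

A tangent orbit is {\bf $P$-tame at time $n$} if $m_n\le PW_n$. The
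derivatives of the second component of $T$ are $O(b)$. So if $n\ge1$ and $Pb$
is small, tameness implies $|\mathrm{slope}\,w_n|\le KPb$.

\begin{lemma}\label{angle}
If tangent orbits of $T_{a,b}$ and $T_{a',b}$ are both $P$-tame at time $n$,
then
\[
|\sin\angle(w_n,w_n')|\le P^2\Big[(Kb)^n|\sin\angle(w_0,w_0')|
+\sum_{j<n}(Kb)^{n-j}\big(|z_j'-z_j|+|a'-a|\big)\Big].
\]
\end{lemma}

\begin{lemma}\label{arc}
Let $(z_j,w_j)$ be $P$-tame at time $n\ge0$, with $z_0\in R_0$. There is a
straight segment in $A$ through $z_0$, parallel to $w_0$, all of whose
tangent vectors have orbits that are $3P$-tame at time $n$. Its image under
$T^n$ has curvature at most $KP^3b$, and length at least $K^{-n-1}P^{-2}$ on
each side of $z_n$.
\end{lemma}

\subsection{One-dimensional dynamics}\label{s1d}

We quote two consequences of (H1). \emph{Minimum principle}
\cite[Lemma II.6.1]{MS}: on a closed interval free of critical points of
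$f^n$, $|(f^n)'|$ takes its minimum at an end point. In particular
$C\ne\emptyset$. \emph{Ma\~n\'e's theorem} \cite{Ma},
\cite[Theorem III.5.1]{MS}: for each neighborhood $U$ of $C$ there are
$A_U,\lambda_U>0$ such that $|(f^n)'x|\ge A_Ue^{\lambda_Un}$ whenever
$x,\dots,f^{n-1}x\notin U$. Write $C_\delta=\{x:d(x,C)\le\delta\}$.

\begin{lemma}\label{oned}
There are $c,\delta_0>0$ such that, if $n\ge1$ and
$\omega=\min_{i<n}d(f^ix,C)>0$, then:
\begin{itemize}
\item[\rm(a)] $|(f^n)'x|\ge K^{-1}\omega e^{4cn}$;
\item[\rm(b)] $|(f^n)'x|\ge K^{-1}\max(e^{4cn},\omega^{-1})$ if
$f^nx\in C_{\delta_0}$.
\end{itemize}
Moreover, {\rm(c)} for small $\delta$, each component of $C_\delta$ has an
iterate that covers a component of $C_{2\delta}$.
\end{lemma}

By (a) and (H3) we can fix $\kappa>0$ such that, for $\hat x\in C$, the
vertical orbit of $(\hat x,0)$ under $T_{a^*,0}$ satisfies
\begin{equation}\label{kappa}
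W_j\ge2\kappa e^{c(j-i)}W_i\qquad(0\le i\le j).
\end{equation}

\begin{lemma}\label{chi}
For $\hat x\in C$, the numbers
$\chi_i=\sum_{j=0}^{i-1}
\partial_af_a(f^j\hat x)|_{a=a^*}\big/(f^j)'(f\hat x)$
have a nonzero limit.
\end{lemma}

\subsection{Orbits that avoid $\CC^{(0)}$}

\begin{lemma}\label{out}
Let $z_0,\dots,z_{n-1}\in R_0\setminus\CC^{(0)}$ and
$|\mathrm{slope}\,w_0|\le\sqrt b$. Then:
\begin{itemize}
\item[\rm(a)] $|\mathrm{slope}\,w_n|\le\sqrt b$ and
$W_n\ge K^{-1}\delta e^{2cn}W_0$;
\item[\rm(b)] if $z_n\in\CC^{(0)}$, then $W_n\ge K^{-1}e^{2cn}W_0$, and
$W_0^2\le KW_jW_n$ for all $j\le n$.
\end{itemize}
\end{lemma}

\bigskip
\centerline{\large\bf PART I \ \ Controlling the Critical Orbits}

\section{Critical Points}

\subsection{A contracted direction for all parameters}

Let $\UU=\{(x,y)\in R_0:x\in C_{\delta_0}\}$, after decreasing $\delta_0$ if
necessary.

\begin{lemma}\label{q}
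There is a function $q=q_a(z)$ on $\UU$, continuous in $(z,a,b)$, such that:
\begin{itemize}
\item[\rm(a)] on each component of $\UU$, $q$ is $K$-Lipschitz in $(z,a)$,
$|q(x,y)-q(x',y)|\ge K^{-1}|x-x'|$, and $|q(\hat x,y)|\le K\eps_0$ for
$\hat x\in C$;
\item[\rm(b)] if $|DT^j(z)e_2|\ge\kappa/2$ for $1\le j\le n$, then
$|DT^j(z)(1,q(z))|\le(Kb)^j$ for $1\le j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_j=DT^j(z)e_2$, and let $q_j=-\langle DT^j(z)e_1,u_j\rangle/|u_j|^2$
be the slope that minimizes $|DT^j(z)(1,\cdot)|$. Write
$(s,t)^\perp=(t,-s)$. The vector $DT^j(z)(1,q_j)$ is orthogonal to $u_j$, so
it equals $\det DT^j(z)\,u_j^\perp/|u_j|^2$. Apply $DT(T^jz)$ and take the
inner product with $u_{j+1}$:
\[
q_{j+1}-q_j=-\det DT^j(z)\;
\frac{\langle DT(T^jz)u_j^\perp,\,u_{j+1}\rangle}{|u_j|^2\,|u_{j+1}|^2}.
\]
Let $\phi_j$ be the right side with each of the two norms $|u|$ in the
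denominator replaced by $\max(|u|,\kappa/2)$. It is defined everywhere. The
determinant is a product of $j$ factors, each $b$ times a $C^1$-bounded
function of the orbit. Hence the supremum of $\phi_j$, and its Lipschitz
constant in $(z,a)$, are at most $(Kb)^j$. Define
\[
q=q_1+\sum_{j\ge1}\phi_j .
\]
By (H3), $q_1$ is within $Kb$ of $-F_x/F_y$ in the $C^1$ norm on $\UU$. At
$(\hat x,0,a^*)$ this quotient vanishes and has $x$-derivative
$-f''(\hat x)/F_y\ne0$. This proves (a). Under the hypothesis of (b) the
cutoff has no effect on $\phi_1,\dots,\phi_{n-1}$, so $|q-q_j|\le(Kb)^j$ for
$j\le n$. Then
$|DT^j(z)(1,q)|\le|\det DT^j(z)|/|u_j|+|q-q_j||u_j|\le(Kb)^j$.
\end{proof}

The role of $f'$ is played by
\[
h_a(z,w)=\mathrm{slope}\,w-q_a(z).
\]
Along a $C^2(b)$-curve in $\UU$, with $w$ its tangent, $h$ is monotone and
\begin{equation}\label{mono}
K^{-1}|x-x'|\le|h(x)-h(x')|\le K|x-x'| .
\end{equation}

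\subsection{Returns and bound periods}

Consider a boundary orbit and put $s_1=0$, or the vertical orbit of a point
of $\CC^{(0)}$ and put $s_1=1$. Given $s_k$, let $t_k$ be the first time
$t\ge s_k$ with $z_t\in\CC^{(0)}$. We call $t_k$ a {\bf return}, and define
its {\bf depth} $r_k$ by
\[
d_k=e^{-r_k}=|h(z_{t_k},w_{t_k})| .
\]
The {\bf bound period} $p_k$ is the first $p\ge1$ with
$W_{t_k+p}\ge d_k^{-1+2\eta}W_{t_k}$, and $s_{k+1}=t_k+p_k$. If $t_k$ or
$p_k$ does not exist, it is infinite and the sequence stops. Times strictly
between $t_k$ and $s_{k+1}$ are {\bf bound}. The intervals $[s_k,t_k]$ are
{\bf free stretches}.

\begin{lemma}\label{ret}
There is a system constant $L$, independent of $\delta$, such that these
orbits are $L/3$-tame at all returns. Moreover $m_{s_k}\le KW_{s_k}$, slopes
are at most $\sqrt b$ on free stretches, $d_k\le K\delta$, and
$W_{t_{k+1}}\ge e^{(1-3\eta)r_k}W_{t_k}$.
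\end{lemma}

\begin{proof}
At $s_1$ the slope is at most $Kb$ and $m_{s_1}\le K_1W_{s_1}$, with
$K_1\ge1$ given by (H3). If this holds at $s_k$, Lemma \ref{out} gives
$m_{t_k}\le KK_1W_{t_k}$. We call this constant $L/3$. Lemma \ref{q}(a)
gives $d_k\le K\delta$, so $d_k^{-1+2\eta}\ge L$ for small $\delta$.
Therefore $W_{s_{k+1}}=m_{s_{k+1}}$, the slope at $s_{k+1}$ is at most $Kb$,
and the induction continues. Finally,
$W_{t_{k+1}}\ge K^{-1}d_k^{-1+2\eta}W_{t_k}$ by Lemma \ref{out}(b).
\end{proof}

\subsection{The selection rule}

\begin{definition}
Let $n\ge1$. A point $\zeta\in\UU$ is {\bf critical of order $n$} if
$\zeta=z_k$ for a tangent orbit that is $L$-tame at time $k$, has
$h(z_k,w_k)=0$, and either has $k=n$ or is a boundary orbit. In the second
case $\zeta$ is a {\bf boundary critical point}. We write
$\Gamma_n=\Gamma_n(a)$ for the set of critical points of order $n$.
\end{definition}

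Dropping the first point of an orbit shows that
$\Gamma_{n+1}\subset\Gamma_n$. Boundary critical points belong to every
$\Gamma_n$.

\begin{definition}\label{good}
A point of $\CC^{(0)}$ is {\bf good up to time $N$} if its vertical orbit
satisfies
\[
W_j\ge\kappa e^{cj}\quad\text{and}\quad W_j\ge\kappa e^{-\beta j}m_j
\qquad(0\le j\le N).
\]
It is {\bf slow up to time $N$} if $r_1+\dots+r_k\le\theta t_k$ at every
return $t_k<N$ of that orbit.
\end{definition}

For fixed $b$, let $\Delta_0=J$ and
\[
\Delta_n=\{a\in\Delta_{n-1}:\text{every }\zeta\in\Gamma_n(a)
\text{ is slow up to time }Mn\},\qquad \Delta_b=\bigcap_n\Delta_n .
\]
This defines $\Delta$. Its complement and the complements of the $\Delta_n$
are projections of Borel sets, so all these sets are Lebesgue measurable.

By Lemma \ref{q}(a), every critical point is within $K\eps_0$ of
$C\times\{0\}$. So by \eqref{kappa} and continuity,
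\begin{equation}\label{start}
\text{every }\zeta\in\Gamma_1\text{ is good up to time }N_0,\text{ and }
d(T^j\zeta,C\times\{0\})\ge3\delta_1\text{ for }1\le j\le N_0 .
\end{equation}
In particular $\Delta_n=J$ when $Mn\le N_0$.

\begin{lemma}\label{goodpert}
Let $z_0$ be good up to time $n$, and consider its vertical orbit.
\begin{itemize}
\item[\rm(a)] For $i\le j\le n$, $\mu_j\le Ke^{-cj/2}$ and
$\|DT^{j-i}(z_i)\|\le Ke^{-ci/2}W_j$.
\item[\rm(b)] If $\|T'-T\|_{C^1}+|z_0'-z_0|\le\eps$ and
$\eps D_n\le K^{-1}$, then for $j\le n$,
\[
|z_j'-z_j|\le K\eps W_j,\qquad |z_j'-z_j-\xi_j|\le K\eps^2D_nW_j,\qquad
|w_j'-w_j|\le K\eps D_nW_j .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and Lemma \ref{lin}. It gives
$|\xi_j|\le K\eps W_j$. For (b), apply Lemma \ref{pert} with
$\sigma_j=K\eps m_j$, so that $X=K^2\eps^2D_n$.
\end{proof}

\section{Recovery after a Return}

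\begin{proposition}\label{rec}
Let $t$ be a return with $d=e^{-r}>0$ and bound period $p$. Put
$k=\lceil3r/(cM)\rceil$. Assume that $k\le t$ or that the orbit is a boundary
orbit. Assume also that every point of $\Gamma_k$ is good up to time $Mk$.
Then:
\begin{itemize}
\item[\rm(a)] $p\le3r/c$;
\item[\rm(b)] $\sum_{j=t}^{t+p}\mu_jm_j^2\le Kr\,d^{-(1+\eta)^2}W_t$;
\item[\rm(c)] for some $p^+\ge(1+K^{-1})p$, the point $z_t$ is good up to
time $p^+$ with $\kappa/3$ in place of $\kappa$; and
$z_{t+j}\notin\CC^{(0)}$ for $1\le j\le\min(p,N_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1. Finding a guide.} Write $z=z_t$. Apply Lemma \ref{arc} with
$P=L/3$ to the last $\min(k,t)$ steps before time $t$. We obtain a
$C^2(b)$-curve through $z$, tangent to $w_t$. Its length on each side of $z$
is at least $K^{-k-1}$, which exceeds $\sqrt d$ when $M$ is large and
$\delta$ is small. By \eqref{mono}, $h$ has a zero $\zeta$ on this curve
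within $Kd$ of $z$. By construction $\zeta\in\Gamma_k$, so $\zeta$ is good up
to time $Mk\ge3r/c$. The slope of the curve at $\zeta$ is $q(\zeta)$, so
\begin{equation}\label{tang}
z-\zeta=O(d)\,(1,q(\zeta))+O(d^2)\,e_2 .
\end{equation}

{\bf Step 2. Following the guide.} Let $U_j=|DT^j(\zeta)e_2|$ and
$\bar U_j=\max_{i\le j}U_i$. Let $p^+$ be the first $j$ with
$U_j\ge d^{-2+\eta}$. Goodness gives $p^+\le3r/c$. Since
$\beta\le c\eta/20$, it also gives
\[
1\le\bar U_j\le Bd^{-2+\eta},\qquad \bar U_j\le d^{-\eta/4}U_j
\qquad(j\le p^+).
\]
So the vertical orbit of $\zeta$ has
$D_{p^+}=\sum_{j\le p^+}\bar U_j(\bar U_j/U_j)^{1+\eta}\le d^{-2+\eta/2}$.

By \eqref{tang} and Lemma \ref{q}(b),
$|DT^j(\zeta)(z-\zeta)|\le\sigma_j:=K(d+d^2\bar U_j)$. We apply Lemma
\ref{pert} to the vertical orbits of $\zeta$ and $z$, with $T'=T$. By Lemma
\ref{goodpert}(a), $X\le K(d^2+d^4D_{p^+})\le Kd^2$, and hence
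$XD_{p^+}\le Kd^{\eta/2}$. We conclude that for $j\le p^+$,
\begin{equation}\label{copy}
|T^jz-T^j\zeta|\le Kd^\eta,\qquad
\tfrac12U_j\le|DT^j(z)e_2|\le\tfrac32U_j .
\end{equation}

{\bf Step 3. The vector $w_t$.} This vector is parallel to
$(1,q(z))\pm d\,e_2$. Let $V_j$ be the length of the image of the latter
under $DT^j(z)$. Then $1\le V_0\le2$ and $V_j/V_0=W_{t+j}/W_t$. By
\eqref{copy}, Lemma \ref{q}(b) applies at $z$, and
\begin{equation}\label{V}
\tfrac12dU_j-(Kb)^j\le V_j\le\tfrac32dU_j+(Kb)^j\qquad(1\le j\le p^+).
\end{equation}
Thus $V_{p^+}\ge\frac13d^{-1+\eta}$. It follows that $p\le p^+$ and
$B^{p^+-p+1}\ge K^{-1}d^{-\eta}$, so $p^+-p\ge K^{-1}r\ge K^{-1}p$. Together
with \eqref{copy} and \eqref{start}, this proves (a) and (c).

For (b), let $\ell=\lceil\eta r/(2\log B)\rceil$. Then $\ell\le p^+$, because
$B^{p^+}\ge d^{-1}$. Also $(Kb)^\ell\le d^2$. For $\ell\le j\le p^+$,
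\eqref{V} gives $V_j\ge\frac14d^{1+\eta/4}\bar U_j$. For $j<\ell$ we use
$V_j\ge B^{-\ell}V_\ell$. In both cases
\[
V_j\ge d^{1+\eta}\bar U_j .
\]
On the other hand, $\bar V_j:=\max_{i\le j}V_i\le K(1+d\bar U_j)$, so
$1\le\bar V_j^2\le K\bar U_j$. Tameness at time $t$ gives
$m_{t+j}\le KW_t\bar V_j$. Hence
\[
\mu_{t+j}m_{t+j}^2\le KW_t\,(\bar V_j^2/V_j)^{1+\eta}
\le KW_t\,d^{-(1+\eta)^2}.
\]
Summing over $j\le p$ proves (b).
\end{proof}

\section{The Induction}

\begin{proposition}\label{ind}
Let $a\in\Delta_{n-1}$, and let $\zeta\in\Gamma_n(a)$ be slow up to time
$N\le Mn$. Then $\zeta$ is good up to time $N$. At each return $t_k\le N$ of
its vertical orbit,
\begin{equation}\label{D}
D_{t_k}\le\delta^{-3\eta}W_{t_k}+\sum_{i<k}e^{(1+3\eta)r_i}W_{t_i}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. By \eqref{start} we may assume $N>N_0$, and then
$n\ge4$. The inductive hypothesis shows that for $n'<n$, every point of
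$\Gamma_{n'}$ is good up to time $Mn'$. A return $t<N$ has depth
$r\le\theta t$, so $\lceil3r/(cM)\rceil\le\min(t,n-1)$ for small $\theta$.
Thus Proposition \ref{rec} applies to every return before $N$.

Let $N_0<j\le N$ and $0\le i\le j$. The bound periods that begin before $j$
have total length $\Pi\le3\theta j/c$. If $i$ is bound, move it back to the
start of its bound period. If $i=0$, move it to $1$. If $j$ is bound, move it
forward to the end of its bound period. These moves cost at most a factor
$KB^{2\Pi}$ in a lower bound for $W_j/W_i$.

What remains consists of free stretches and complete bound periods. The gain
$d_k^{-1+2\eta}$ of each bound period absorbs the constant of Lemma
\ref{out}(b) for the stretch before it. We estimate the last stretch by Lemma
\ref{out}(a). For the original $i$ and $j$ this gives
\[
W_j/W_i\ge K^{-1}\delta B^{-2\Pi}e^{2c(j-i-\Pi)}\ge e^{2c(j-i)-\beta j},
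\]
provided $K\theta\le\beta/2$ and $N_0$ is large. Hence $\zeta$ is good up to
time $N$.

To prove \eqref{D}, let $j$ lie in a free stretch $[s_i,t_i]$. By Lemma
\ref{ret}, $m_j\le KW_{j'}$ for some $j'\in[s_i,j]$. Lemma \ref{out}, applied
from time $j'$, gives
\[
m_j^2/W_j\le KW_{t_i},\qquad m_j\le Ke^{-2c(t_i-j)}W_{t_i},\qquad
m_j/W_j\le K\delta^{-1}.
\]
Since $\mu_jm_j^2=(m_j^2/W_j)^{1-\eta}\,m_j^\eta\,(m_j/W_j)^{2\eta}$, this
stretch contributes at most $K\delta^{-2\eta}W_{t_i}$ to $D_{t_k}$. So does
the term $j=0$, with $i=1$. Now add the contributions of the bound periods
from Proposition \ref{rec}(b). The constants are absorbed because
$(1+\eta)^2<1+3\eta$ and $e^{-r_i}\le K\delta$.
\end{proof}

\section{Measure of Deleted Parameters}\label{smeas}

In this section $b$ is fixed, and so is $n$, with $N:=Mn>N_0$.

\subsection{Classes of critical points}

\begin{lemma}\label{class}
The pairs $(a,\zeta)$ with $\zeta=(x,y)\in\Gamma_n(a)$ can be divided into at
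most $K^n$ classes, such that two pairs in one class satisfy
\[
|x-x'|\le K|a-a'|+(Kb)^n,\qquad |y-y'|\le Kb|a-a'|+(Kb)^n .
\]
\end{lemma}

The proof is in the Appendix. What matters is that $K$ does not depend
on $M$.

\subsection{Dependence of depths on the parameter}

\begin{lemma}\label{sep}
Let $a\in\Delta_{n-1}$, and let $\zeta\in\Gamma_n(a)$ be slow up to a return
$t\le N$ of its vertical orbit $(z_j,w_j)$.
\begin{itemize}
\item[\rm(a)] $D_t\ge K^{-1}|J|^{-1}$.
\item[\rm(b)] Let $(a',\zeta')$ be in the class of $(a,\zeta)$, with vertical
orbit $(z_j',w_j')$, and put $\eps=|a-a'|$. If $\eps\ge b^{n/2}$ and
$\eps D_t\le K^{-1}$, then
\[
|h_{a'}(z_t',w_t')-h_a(z_t,w_t)|\ge K^{-1}\eps W_t .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{ind}, $\zeta$ is good up to time $t>N_0$. Let
$\hat x\in C$ be the point nearest to it.

(a) Suppose $\eps_0D_t$ is small. Apply Lemma \ref{goodpert}(b) to
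$T'=T_{a^*,0}$ and $z_0'=(\hat x,0)$. It gives
$|z_t-(f^t\hat x,0)|\le K\eps_0D_t<\delta_1$, which contradicts
$z_t\in\CC^{(0)}$. Now use $|J|\ge\eps_0$.

(b) Take $T'=T_{a',b}$. By Lemma \ref{class}, $|\xi_0|\le K\eps$, and the
vertical component of $\xi_0$ is $o(1)\eps$. Since $f'(\hat x)=0$, we get
$DT(\zeta)\xi_0=o(1)\eps$. For fixed $i$, the recursion for $\xi$ then gives
\[
\xi_i=(a'-a)\,\chi_i\,F_y(\hat x,0,a^*)^{-1}\,w_i+o(1)\,\eps .
\]
Now
$\xi_t=DT^{t-i}(z_i)\xi_i+\sum_{i<j\le t}DT^{t-j}(z_j)(T'-T)(z_{j-1})$, so
Lemma \ref{goodpert}(a) yields
\[
|\xi_t|\ge\big(|\chi_i/F_y|-Ke^{-ci/2}-o(1)\big)\,\eps W_t .
\]
By Lemma \ref{chi} we can fix $i$, a large system constant, so that
$|\xi_t|\ge K^{-1}\eps W_t$.

We now use Lemma \ref{goodpert}(b) and the smallness of $\eps D_t$. They show
that $|z_t'-z_t|\ge K^{-1}\eps W_t$, that $|z_j'-z_j|\le K\eps W_t$ for
$j\le t$, and that the primed orbit is $L$-tame at time $t$. In particular,
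$z_t'$ and $z_t$ lie in the same component of $\UU$. Their $y$-coordinates
differ by at most $Kb\eps W_t$, by the form of $T$. So do the slopes of
$w_t'$ and $w_t$, by Lemma \ref{angle}. Lemma \ref{q}(a) therefore gives
$|h'-h|\ge K^{-1}\eps W_t-K\eps$. This suffices, since
$W_t\ge\kappa e^{cN_0}$ is large.
\end{proof}

\subsection{Sets with missing distances}

\begin{lemma}\label{gap}
Let $G\subset[\log|J|^{-1},\infty)$ be a union of $\nu$ bounded intervals.
Let $E\subset J$ be such that $\log|a-a'|^{-1}\notin G$ for all distinct
$a,a'\in E$. Then $E$ has outer measure at most $2^\nu e^{-|G|}|J|$.
\end{lemma}

\begin{proof}
We may assume that the intervals are disjoint. The missing distances then
include intervals $(u_k,v_k)$, where
$|J|=:u_0\ge v_1>u_1\ge v_2>\cdots>u_\nu$. A subset of $E$ of diameter at
most $u_{k-1}$ is covered by at most $2u_{k-1}/v_k$ half-open intervals of
length $v_k$. Within each of these, $E$ has diameter at most $u_k$. So
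$|E|\le u_\nu\prod_k(2u_{k-1}/v_k)=2^\nu e^{-|G|}|J|$.
\end{proof}

\subsection{Estimating $|\Delta_b|$}

For each $a\in\Delta_{n-1}\setminus\Delta_n$, choose $\zeta\in\Gamma_n(a)$
that is not slow up to time $N$. Let $t_\nu<N$ be its first return with
$r_1+\dots+r_\nu>\theta t_\nu$. Then $\zeta$ is slow up to time $t_\nu$, and
$t_\nu\ge N-M$ because $\zeta\in\Gamma_{n-1}$. For $k\le\nu$ put
\[
\bar r_k=\lfloor\min(r_k,\theta N)\rfloor,\qquad
\Lambda_k=\lfloor\log W_{t_k}\rfloor,\qquad
\Sigma=\bar r_1+\dots+\bar r_\nu .
\]
The minimum can affect only $k=\nu$. By Lemma \ref{ret}, and since $N_0$ is
large,
\begin{equation}\label{type}
e^{-\bar r_k}\le K\delta,\qquad \tfrac12\theta N\le\Sigma\le2\theta N,\qquad
\Lambda_{k+1}\ge\Lambda_k+(1-4\eta)\bar r_k .
\end{equation}
The {\bf type} of $a$ consists of the class of $(a,\zeta)$ and the list
$(t_k,\bar r_k,\Lambda_k)_{k\le\nu}$.

The $t_k$, the $\Lambda_k$ and the partial sums of the $\bar r_k$ form three
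increasing sequences of integers in $[0,KN]$. Their common length is
$\nu\le KN/\log\delta^{-1}$. By Stirling's formula there are at most $e^n$
such lists, once $\delta$ is small in terms of $M$. So there are at most
$K^n$ types.

Let $E$ be the set of parameters of one type. Define
\[
I_k=\Lambda_k+\big(4\eta\bar r_k,\ (1-4\eta)\bar r_k\big),\qquad
S_k=\Lambda_k+\big[(1-4\eta)\bar r_k,\ (1+5\eta)\bar r_k\big],
\]
and let $G=\bigcup I_k\setminus\bigcup S_k$. The $I_k$ are disjoint by
\eqref{type}. Hence $G$ is a union of at most $2\nu$ intervals, and
$|G|\ge(1-17\eta)\Sigma=0.66\,\Sigma$.

\begin{lemma}
The sets $E$ and $G$ satisfy the hypotheses of Lemma \ref{gap}.
\end{lemma}

\begin{proof}
Let $a\in E$, $\lambda\in G\cap I_k$ and $\eps=e^{-\lambda}$. For $i<k$, the
point $\lambda$ lies beyond the left end of $S_i$ and is not in $S_i$. So
$\lambda-\Lambda_i\ge(1+5\eta)\bar r_i$, and therefore
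$(1+3\eta)\bar r_i\le(1-\eta)(\lambda-\Lambda_i)$. The $\Lambda_i$ are
distinct integers, so \eqref{D} and \eqref{type} give
\[
\eps D_{t_k}\le K\delta^{-3\eta}e^{-4\eta\bar r_k}
+K\sum_{i<k}e^{-\eta(\lambda-\Lambda_i)}\le K\delta^\eta .
\]
By Lemma \ref{sep}(a), this implies $\eps\le|J|$. Also $\lambda\le KMn$, so
$\eps\ge b^{n/2}$.

Suppose that $|a-a'|=\eps$ for some $a'\in E$. Both orbits have
$|h|\le e^{-\bar r_k}$ at time $t_k$. Lemma \ref{sep}(b) gives
\[
2e^{-\bar r_k}\ge K^{-1}e^{\Lambda_k-\lambda}
\ge K^{-1}e^{-(1-4\eta)\bar r_k},
\]
which is false for small $\delta$.
\end{proof}

It follows that
$|E|\le4^\nu e^{-0.66\Sigma}|J|\le e^{-\Sigma/2}|J|\le e^{-\theta Mn/4}|J|$.
Summing over types, and taking $M$ large, we obtain
\[
|\Delta_{n-1}\setminus\Delta_n|\le(Ke^{-\theta M/4})^n|J|\le2^{-n}|J| .
\]
Hence $|J\setminus\Delta_b|\le2^{1-N_0/M}|J|$. As $\eps_0\to0$ we may let
$N_0\to\infty$. This proves the assertion about measure in Theorem
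\ref{main}.

\bigskip
\centerline{\large\bf PART II \ \ Geometry}

\section{The Critical Regions}\label{sgeom}

Fix $(a,b)\in\Delta$, and put $\rho=\delta$ and $\alpha=7\beta$. By
Proposition \ref{ind}, every point of $\Gamma_n$ is good up to time $Mn$. So
boundary critical points are good for all time, and Proposition \ref{rec}
applies to every return of a boundary orbit with $d>0$. If $d=0$, the return
is itself a boundary critical point, and part (c) of that proposition holds
with $p=p^+=\infty$.

\subsection{Bands and boxes}

A {\bf band of level $k\ge1$} over an interval $I$ is a component of
$R_k\cap(I\times\mathbb R)$ of the form
\[
S=\{(x,y):x\in I,\ g_-(x)\le y\le g_+(x)\},
\]
where every point of the two graphs is a return, at time $k$, of a boundary
orbit. By Lemmas \ref{ret} and \ref{arc}, these graphs are $C^2(b)$-curves.
Let $h_-(x)$ be the value of $h$ along the lower one.

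The {\bf boxes} of level $0$ are the components of $\CC^{(0)}$. Write $x_Q$
for the midpoint of a box $Q$. We shall prove the following for $k\ge1$.

\begin{itemize}
\item[$(*)_k$] For each box $Q$ of level $k-1$, the set $Q\cap R_k$ is a
finite union of bands of level $k$ over the base of $Q$. In each such band
$S$, $h_-$ has a zero $x_S$ with $|x_S-x_Q|\le\rho^k/4$.
\end{itemize}

Given $(*)_k$, the boxes of level $k$ are the sets
$S\cap\{|x-x_S|\le\rho^k/2\}$, and $\CC^{(k)}$ is their union. Each band
extends at least $\rho^k/4$ beyond its box on both sides.

\begin{lemma}\label{thin}
Let $S$ be one of the bands in $(*)_k$, and put $\ell=b^{k/4}$.
\begin{itemize}
\item[\rm(a)] $g_+-g_-\le K\ell^2$.
\item[\rm(b)] Let $1\le H\le\rho^{-2k}$. Let $z=(x,y)$ lie on an arc in $S$
of length $\ell$ and curvature at most $H$, with tangent $w$ at $z$. Then
$|h(z,w)-h_-(x)|\le KH\ell$.
\end{itemize}
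\end{lemma}

\begin{proof}
(a) On any interval of length $\ell$, the function $g_+-g_-\ge0$ is within
$\ell^2$ of an affine function. Its integral is at most
$\mathrm{area}(R_k)\le(Kb)^k$. So its supremum is at most
$K((Kb)^k/\ell+\ell^2)\le K\ell^2$.

(b) Consider $\psi=y-g_-(x)$ as a function of arc length. Then
$0\le\psi\le K\ell^2$ and $|\psi''|\le KH$. By the mean value theorem,
$|\psi'|\le KH\ell$ on the whole arc. This bound is small, so the slope of
$w$ is within $KH\ell$ of $g_-'(x)$. Finally, $q$ is Lipschitz.
\end{proof}

\subsection{Good orbits avoid deep boxes}

Put $l(j)=\lceil6\beta j/\log\rho^{-1}\rceil$. For $j>N_0$ the ratio $l(j)/j$
is as small as we wish, by the choice of $\delta$ and $N_0$.

\begin{lemma}\label{avoid}
Let $j>N_0$ and $l=l(j)$, and assume $(*)_1,\dots,(*)_l$. If $z_0$ is good up
to time $j+l$, with $\kappa/3$ in place of $\kappa$, then
$z_j\notin\CC^{(l)}$.
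\end{lemma}

\begin{proof}
Let $P=\rho^{-l/2}\ge e^{3\beta j}$. The vertical orbit of $z_0$ is $P$-tame
at all times up to $j+l$. Suppose that $z_j$ lies in the box of a band $S$ of
level $l$.

Apply Lemma \ref{arc} to the $l+1$ steps before time $j$. It gives an arc
through $z_j$, tangent to $w_j$, of length $b^{l/4}$ and curvature at most
$\rho^{-2l}$. This arc lies in $T^{l+1}A\subset R_l$. It is too short to
reach the sides of $S$, so it lies in $S$. By Lemma \ref{thin}(b) and
\eqref{mono}, $|h(z_j,w_j)|\le K\rho^l$.

Next, $z_j$ is within $K\rho^l$ of the boundary critical point
$(x_S,g_-(x_S))$. So $|DT^i(z_j)e_2|\ge\kappa-K^l\rho^l\ge\kappa/2$ for
$1\le i\le l$. Lemma \ref{q}(b) now gives
\[
W_{j+l}/W_j\le(Kb)^l+K\rho^lB^l<\rho^{l/2}=P^{-1}.
\]
This contradicts tameness at time $j+l$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}

Assume $(*)_i$ for $i<k$. Let $Q$ be a box of level $k-1$, and let $z_k\in Q$
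lie on a boundary orbit. We claim that $k$ is a return. If it is not, then
$k=t+j$, where $t$ is a return with bound period $p$ and $0<j<p$. Proposition
\ref{rec}(c) shows that $j>N_0$. Hence $l(j)\le k-1$ and $j+l(j)\le p^+$.
Lemma \ref{avoid}, applied to $z_t$, gives
$z_k\notin\CC^{(l(j))}\supset Q$. This is a contradiction.

So $\partial R_k$ has slope $O(b)$ everywhere in $Q$. It does not meet the
horizontal boundaries of $Q$, because $R_k\subset\mathrm{int}\,R_{k-1}$.
Therefore $\partial R_k\cap Q$ consists of disjoint graphs over the whole
base of $Q$. They are finite in number, since $\partial R_k$ has finite
length. The regions between them lie alternately outside and inside $R_k$, so
$Q\cap R_k$ is a finite union of bands.

On each of these graphs we estimate $h$ at $x_Q$. If $k=1$, then
$|h|\le K\eps_0$ by Lemma \ref{q}(a). If $k\ge2$, then $|h|\le Kb^{(k-1)/4}$,
by Lemma \ref{thin}(b) in the band of $Q$. In either case \eqref{mono}
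provides a zero within $\rho^k/4$ of $x_Q$. This proves $(*)_k$. With Lemma
\ref{thin}(a), it gives (i)--(iii).

For (iv), the zero of $h$ on the lower boundary of a box of level $k\ge1$ is
at the midpoint. The zero on the upper boundary is within $Kb^{k/4}$ of it,
by Lemma \ref{thin}(b) and \eqref{mono}. At level $0$, both zeros are within
$K\eps_0$ of the midpoint. These zeros are boundary critical points, hence
good for all time, and Lemma \ref{q}(b) gives $|DT^n\tau|\le(Kb)^n$. Every
other point of these curves is a return with $d>0$. Its bound period $p$ is
finite, and $|DT^p\tau|\ge d^{-1+2\eta}>1$.

Each box lies in the interior of its predecessor, boxes of level $k$ lie in
$R_k$, and their diameters tend to $0$. So $\CC$ is a compact, totally
disconnected subset of $\Omega$. By Lemma \ref{oned}(c) and continuity, a
path in $R_0$ that crosses a component of $\CC^{(0)}$ has a later image that
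does so again. Such paths therefore exist in every $R_k$. By
$(*)_1,\dots,(*)_k$, each of them crosses a box of level $k$. Hence
$\CC\ne\emptyset$. \qed

\subsection{Proof of Theorem \ref{main}(2)}

A point $z_0\in\CC$ is a limit of boundary critical points. So it is good for
all time, which is the derivative estimate. By \eqref{start},
$d_\CC(z_j)=\delta$ for $1\le j\le N_0$.

Let $j>N_0$ and $z_j\in\CC^{(0)}$. By Lemma \ref{avoid}, the largest $k$ with
$z_j\in\CC^{(k)}$ is less than $l(j)$. Since $z_j\in\Omega\subset R_{k+1}$,
this point lies in a band of level $k+1$ but not in its box. By $(*)_{k+1}$,
\[
d_\CC(z_j)\ge\tfrac14\rho^{k+1}\ge\tfrac14\rho^{\,l(j)}
\ge\tfrac14\rho\,e^{-6\beta j}\ge e^{-\alpha j}.
\]
The proof of Theorem \ref{main} is complete. \qed

\appendix
\section{Computational Proofs}

\subsection{Linear algebra and distortion}

\begin{proof}[Proof of Lemma \ref{lin}]
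Let $e$ be a unit vector at $z_i$. Write $DT^{k-i}e=s_kw_k+n_k$ with
$n_k\perp w_k$. Then $|n_k|\le B^{k-i}$, and comparing areas gives
$|n_k|\le(Kb)^{k-i}W_i/W_k$. Take the geometric mean of these bounds with
weights $1-\eta$ and $\eta$. For small $b$ we get
\[
|n_k|\le2^{i-k}(m_k/W_k)^\eta=2^{i-k}\mu_kW_k .
\]
Also $|s_i|\le\mu_i$. Since $m_k/W_k\le Bm_{k+1}/W_{k+1}$,
\[
|s_{k+1}-s_k|\le B|n_k|/W_{k+1}\le K2^{i-k}\mu_{k+1}.
\]
Sum over $k$ and use $|DT^{j-i}e|\le|s_j|W_j+|n_j|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pert}]
Suppose $E_0=0$ and $E_{i+1}=DT(z_i)E_i+g_i$. Then
$E_j=\sum_{i<j}DT^{j-i-1}(z_{i+1})g_i$, and Lemma \ref{lin} gives
\begin{equation}\label{duh}
|E_j|\le KW_j\sum_{k=1}^j\mu_k\max_{i<k}|g_i| .
\end{equation}
First take $E_j=z_j'-z_j-\xi_j$. By Taylor's formula,
$|g_i|\le K(\sigma_i+|E_i|)^2$. Assume $|E_i|\le K_1XW_i$ for $i<j$, and put
$\bar\sigma_k=\sigma_k+K_1Xm_k$. If $K_1^2XD_n\le1$, then
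\[
\sum_{k\le n}\mu_k\bar\sigma_k^2\le2X+2K_1^2X^2D_n\le4X .
\]
So \eqref{duh} gives $|E_j|\le4K_2XW_j$, with $K_2$ independent of $K_1$. The
choice $K_1=4K_2$ closes the induction.

Next take $E_j=w_j'-w_j$, so that $g_i=(DT'(z_i')-DT(z_i))w_i'$. As long as
$|E_i|\le W_i$, we have $|g_i|\le K\bar\sigma_im_i$. By \eqref{duh} and the
Cauchy--Schwarz inequality, $|E_j|\le K\sqrt{XD_n}\,W_j\le W_j$. This
induction also closes.
\end{proof}

\subsection{Angles and curvature}

\begin{proof}[Proof of Lemma \ref{angle}]
Let $Y=DT_{a,b}(z_j)$ and $Y'=DT_{a',b}(z_j')$. Then
\[
w_{j+1}\times w_{j+1}'=\det Y\,(w_j\times w_j')+Yw_j\times(Y'-Y)w_j' .
\]
The second rows of $Y$ and $Y'-Y$ both carry a factor $b$. So the last term
is at most $Kb(|z_j'-z_j|+|a'-a|)W_jW_j'$ in absolute value. Iterate, and
divide by $W_nW_n'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{arc}]
Let $W_0=1$, so that $W_n\ge P^{-1}$. For $j\le n$ we have
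$|DT^j(z_0')w_0-w_j|\le K^n|z_0'-z_0|$. This is at most $W_n/2$ on a segment
of half-length $K^{-n-1}P^{-1}$, which gives the tameness and the length. For
the curvature, apply Lemma \ref{angle} to two points of the segment and let
one tend to the other. The initial angle is $0$, and in the limit
$|z_j'-z_j|/|z_n'-z_n|\le3P$.
\end{proof}

\subsection{One-dimensional dynamics}

\begin{proof}[Proof of Lemma \ref{oned}]
We work with a lift of $f$, and begin with two observations.

(i) \emph{If $(f^n)'x\ne0$ and $f^nx\in C_{\delta_1}$, then
$|(f^n)'x|\ge k_0:=3\delta_1$.} The largest interval around $x$ on which
$(f^n)'\ne0$ has length at most $1$. Its ends are mapped into the forward
critical orbits. So each of its two parts on either side of $x$ has an image
of length at least $k_0$, and contains a point where $|(f^n)'|\ge k_0$. Now
apply the minimum principle.

(ii) Let $\omega=|x-\hat x|>0$ be small, with $\hat x\in C$. Let $I$ be the
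interval between $\hat x$ and $x$, and let $p$ be the first $j\ge1$ with
$|f^jI|>\delta_1$. For $1\le j<p$, the interval $f^jI$ is at least
$3\delta_1$ away from $C$. By Ma\~n\'e's theorem these intervals grow
exponentially, so $f^{p-1}$ has bounded distortion on $fI$. Since
$|fI|\asymp\omega^2$ and $|f'x|\asymp\omega$, there is $\lambda_1>0$ with
\[
p\le K\log\omega^{-1},\qquad |(f^p)'x|\ge K^{-1}\omega^{-1},\qquad
|(f^j)'x|\ge K^{-1}\omega e^{\lambda_1j}\quad(1\le j\le p).
\]
We call these $p$ steps a block.

Choose $\delta_0\le\delta_1$ so small that
$K^{-1}\omega^{-1}\ge(2/k_0)\omega^{-1/2}$ for $\omega\le\delta_0$. Cut an
orbit into blocks, one starting at each visit to $C_{\delta_0}$, and
stretches outside $C_{\delta_0}$. Let $c$ be small. Then a complete block has
derivative at least $(2/k_0)e^{4cp}$. By (i) and Ma\~n\'e's theorem, a
stretch of length $m$ that ends in $C_{\delta_0}$ has derivative at least
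$(k_0/2)e^{4cm}$.

If $f^nx\in C_{\delta_0}$, all blocks are complete, and multiplying gives the
first bound in (b). For the second, we may assume $\omega\le\delta_0$, and we
keep the factor $K^{-1}\omega^{-1}$ from the closest visit. For (a), estimate
the final incomplete block by (ii), or the final stretch by Ma\~n\'e's
theorem.

For (c), we first show that every open interval $V$ has an iterate with a
point of $C$ in its interior. Otherwise each $f^n$ is monotone on $V$, with
$|f^nV|\le1$. Then $\sum_ne^{-4cn}|(f^n)'|$ is integrable on $V$. But by (a)
and (b), its terms tend to zero at no point of $V$, a contradiction.

Now cut the circle into finitely many intervals shorter than $\delta_1/2$.
For small $\delta$, each has an iterate covering a component of
$C_{2\delta}$. By (ii), each component of $C_\delta$ has an iterate covering
one of these intervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chi}]
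The orbit of $p=f\hat x$ lies in an expanding set, so the differences
$E_j=f_a^j(p(a))-f^j(p)$ are $O(|a-a^*|)$ uniformly in $j$. They satisfy
\[
E_{j+1}=f'(f^jp)E_j+(a-a^*)\,\partial_af_a(f^jp)|_{a=a^*}+O(|a-a^*|^2).
\]
Divide by $(f^{j+1})'(p)$ and sum over $j\ge0$. This gives
$p'(a^*)=\chi_1-\lim\chi_i$. Since $\chi_1=\frac d{da}f_a(\hat x(a))$ at
$a^*$, the lemma is (H2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{out}]
Outside $\CC^{(0)}$ we have $|F_x|\ge K^{-1}\delta$, so the bound on slopes is
preserved. Fix $n_1$, large in terms of $\delta$. Let $n\le n_1$, and let
$\eps_0$ be small. Then the $f$-orbit of $x_0$ stays within $\delta/2$ of the
$x$-coordinates of the $z_j$, and $W_j/W_0$ is within a factor $2$ of
$|(f^j)'x_0|$. So (a) and (b) follow from Lemma \ref{oned}. For the last
inequality, multiply $W_j/W_0\ge K^{-1}\omega$ by
$W_n/W_0\ge K^{-1}\omega^{-1}$.

By the choice of $n_1$, each run of $n_1$ steps gains at least
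$K^{-1}\delta e^{4cn_1}\ge e^{2cn_1}\ge\delta^{-1}$. For $n>n_1$, remove such
runs from the beginning of the orbit. This proves both growth estimates. They
in turn give $W_jW_n/W_0^2\ge K^{-1}\delta e^{2cn}\ge K^{-1}$.
\end{proof}

\subsection{Classes of critical points}

\begin{proof}[Proof of Lemma \ref{class}]
For each pair $(a,\zeta)$, choose an orbit as in the definition of
$\Gamma_n$. After truncation, it has length $k=n$ or is a boundary orbit of
length $k<n$. Put $\omega=1$ in the first case and $\omega=0$ in the second.
The class of the pair records:
\begin{itemize}
\item the length $k$ and the component of $\UU$ containing $\zeta$;
\item the component of $\partial R_0$ containing $z_0$, if $k<n$;
\item the cube containing $(a,z_0)$ in a grid of mesh $K_1^{-n}$, where $K_1$
is a large system constant.
\end{itemize}
There are at most $K^n$ classes.

Take two pairs in one class. Put $\eps=|a-a'|$, and let $s,s'$ be the slopes
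of $w_k,w_k'$. We claim that
\begin{equation}\label{flat}
|y-y'|+|s-s'|\le Kb(|\zeta-\zeta'|+\eps)+(Kb)^n .
\end{equation}
Since $h=h'=0$, Lemma \ref{q}(a) gives
$|x-x'|\le K(|y-y'|+|s-s'|+\eps)$. So \eqref{flat} implies the lemma.

The claim is trivial if $k=0$. Otherwise normalize $W_k=1$, and put
$E_j=z_j'-z_j$. Then
\[
E_{j+1}=Y_jE_j+\psi_j,\qquad Y_j=\int_0^1DT(z_j+tE_j)\,dt,\qquad
\psi_j=(T_{a',b}-T_{a,b})(z_j').
\]
Let $\bar w_j=Y_{j-1}\cdots Y_0w_0$. If $K_1$ is large, then
$|\bar w_j-w_j|\le\frac12$ for $j\le k$. Hence
$\frac12B^{j-k}\le|\bar w_j|\le L+1$. Now
\[
\bar w_{j+1}\times E_{j+1}
=\det Y_j\,(\bar w_j\times E_j)+\bar w_{j+1}\times\psi_j .
\]
The last term is $O(b\eps)$, as in Lemma \ref{angle}, and
$|w_0\times E_0|\le\omega$. Therefore
$|\bar w_j\times E_j|\le(Kb)^j\omega+Kb\eps$.

Write $E_j=\sigma\bar w_j+e$ with $e\perp\bar w_j$, so that
$|e|\le2B^{k-j}|\bar w_j\times E_j|$. Iterating to time $k$ gives
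$|\sigma|/2\le|E_k|+B^{k-j}(|e|+K\eps)$. Consequently
\[
|E_j|\le K^{k-j+1}\big(|\zeta-\zeta'|+\eps+(Kb)^j\omega\big).
\]
Insert this bound in Lemma \ref{angle}, noting that
$|\sin\angle(w_0,w_0')|\le\omega$. Insert it also in
$|y-y'|\le Kb(|E_{k-1}|+\eps)$. Together these give \eqref{flat}.
\end{proof}

\end{document}
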